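\documentclass[10pt]{iopart}
\usepackage{iopams}

\begin{document}

\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\av#1{\langle #1\rangle}
\def\EE{\mathbb{E}}

\title{A theory independent phase transition in quantum black hole thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study black hole thermodynamics defined, following Husain and Mann, by expectation values of energy and surface gravity operators. For their polymer model we prove that the specific heat has exactly one pole on Gaussian states of any fixed spread. We then consider the state produced by evaporation from an initial mass $M_0$. We allow any Markovian emission law that has Hawking's scaling at large mass and under which a Planck size hole cools faster than $t^{-1/3}$. We prove that for large $M_0$ (i) the specific heat turns positive through a simple pole, at a mean mass proportional to $M_0^{2/3}$ and so far above the Planck scale, (ii) the entropy has a correction of order $M_0^{4/3}$, and (iii) the mean mass loss rate never exceeds a constant times $M_0^{-4/3}$. All three effects are given by explicit functions that contain no Planck scale input. For a discrete spectrum with one stable level, this transition occurs if and only if the surface gravity operator annihilates that level.
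\end{abstract}

For a Schwarzschild black hole the first law \cite{bch} and Hawking's temperature \cite{hawk} are, in Planck units,
\be
dM=T\,dS,\qquad T=\frac{\kappa}{2\pi}=\frac{1}{8\pi M}.
\ee
The specific heat is negative, and the temperature and luminosity diverge as the hole evaporates. Quantum gravity is expected to remove these divergences.

In a quantum theory $M$ and $\kappa$ are operators, so thermodynamic quantities depend on the state. Husain and Mann \cite{hm} proposed to define the entropy and specific heat along a one parameter family of states by
\be
dS=\frac{d\av{M}}{\av{T}},\qquad C=\frac{d\av{M}}{d\av{T}}.
\label{def}
\ee
They evaluated these on eigenstates of the horizon radius in a polymer quantization. They argued that $S$ has a logarithmic correction, that $C$ becomes positive after a phase transition near the Planck scale, and that the mass loss rate falls to zero. They also expected these conclusions to hold on semiclassical states, and suggested that they might be independent of the theory.

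Here we examine both expectations. We first prove that the transition occurs, and is unique, on Gaussian states of any fixed spread. An evaporating hole does not keep a fixed spread, however: its mass fluctuations grow and become comparable to the mean at $M\sim M_0^{2/3}$ \cite{bek,hr,flan}. Our main result determines (\ref{def}) on the evolving state, through this nonlinear regime. It shows that not only the existence of the transition but also its location and profile are independent of Planck scale physics.

We begin with the kinematics of \cite{hm}. The Misner--Sharp energy of a slowly varying trapping horizon of radius $R$ is $M=R/2$. The temperature operator is a function $T(M)\ge0$ of the mass operator. In polymer quantization \cite{thiemann,hw} with discreteness scale $\lambda$ it is
\be
T=\frac{f_p(2M)}{4\pi},\qquad
f_p(R)=\left[\frac{|R+\lambda|^p-|R-\lambda|^p}{2p\lambda}\right]^{1/(1-p)},
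\label{poly}
\ee
so that at large mass
\be
T=\frac{1}{8\pi M}\left[1+\frac{(2-p)\lambda^2}{24M^2}+O(M^{-4})\right].
\label{exp}
\ee

The range of $p$ matters. In \cite{hm} it is given as $p=1/l>1$. The bracket in (\ref{poly}) then increases with $R$, so $f_p$ decreases and $C<0$ on all eigenstates; for example $f_2=1/R$. The pole found there comes from truncating (\ref{exp}). The bounded operator has $0<p<1$, and we use this range. Then $f_p$ rises from zero to a cusp of infinite slope at $R=\lambda$, and decreases afterwards. On eigenstates $C$ therefore changes sign through a zero, and again there is no pole.

Any nonzero spread produces a true pole. Let the mass levels be $\mu_n=n\lambda/2$, $n\ge0$, and consider states with occupation probabilities proportional to
\be
\exp[-(\mu_n-y)^2/2\sigma^2],\qquad y\in\mathbb{R}.
\ee
{\it For every $\sigma>0$ the specific heat along this family has exactly one pole. The pole is simple, $C$ is negative at larger mean mass, and $C$ is positive at smaller mean mass.}

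To see this, note that $\sigma^2\p_y\av{g}=\av{gM}-\av{g}\av{M}$ for any function $g$ of the mass. In particular $\p_y\av{M}>0$. The function $\av{T}$ is positive and tends to zero as $y\to\pm\infty$, so it has a critical point. At any such point put $g=T-\av{T}$, so that $\av{g}=\av{gM}=0$. The levels with $g>0$ are consecutive. Choose $m_1<m_2$ off the lattice so as to enclose exactly these levels. Then
\be
\sigma^4\p_y^2\av{T}=\av{gM^2}=\av{g\,(M-m_1)(M-m_2)}<0,
\ee
because no level contributes positively and the lowest contributes negatively. Every critical point is thus a nondegenerate maximum, so there is only one. This is the sign counting argument of total positivity \cite{karlin}. It applies to any operator whose eigenvalues rise from zero and then decay to zero.

The entropy of these states follows from (\ref{exp}). Write $E=\av{M}$ and let $v$ be the variance of $M$. Up to terms that are Gaussian small at large $y$, the central moments and $E-y$ are periodic in $y$. Expanding $T$ about $E$ adds $v/E^2+O(E^{-3})$ to the bracket in (\ref{exp}). Integration of (\ref{def}) gives
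\be
S=4\pi E^2-8\pi\left[\frac{(2-p)\lambda^2}{24}+\bar v\right]\ln E+{\rm const}+O(1/E),
\label{log}
\ee
where $\bar v$ is the mean of $v$ over a period in $E$. Since $dE=v\,dy/\sigma^2$, the mean of $v$ over a period in $y$ is $\sigma^2$, and $\bar v=\int v^2dy/\int v\,dy\ge\sigma^2$. Thus the logarithmic term also survives, for every $p$ and $\sigma$.

We now let evaporation choose the state, and we drop the assumption of polymer quantization. The mass spectrum may be discrete or continuous. Since $M$ and $T$ commute, only the distribution of the mass enters (\ref{def}). We assume that it obeys a Pauli master equation, as in \cite{bm,biggs}:
\be
\fl \frac{d\av{g}}{dt}=\av{Lg},\qquad
Lg(M)=\int_{0<\omega\le M}[g(M-\omega)-g(M)]\,q(M,d\omega).
\label{master}
\ee
Here $q$ is the rate of emission of quanta of energy $\omega$. Its moments
\be
r=\int q,\qquad P=\int\omega\,q,\qquad Q=\int\omega^2q
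\ee
are the total emission rate, the power and the noise. We write $M(t)$ for the decreasing jump process defined by (\ref{master}), and $\EE$ for the average over its histories. We make two assumptions.

\smallskip\noindent
(A) {\it Large holes are semiclassical.} For large $M$, $T$ and $P$ agree on the spectrum with continuously differentiable functions, and there are constants $a,b,\eta>0$ such that
\bea
T\sim\frac{1}{8\pi M},\qquad T'\sim-\frac{1}{8\pi M^2},\qquad P\sim\frac{a}{M^2},\qquad P'=O(M^{-3}),\nn\\
Q\sim\frac{b}{M^3},\qquad \int e^{\eta M\omega}q(M,d\omega)=O(M^{-1}).
\label{A}
\eea
No rate of convergence is required. We fix $M_*\ge1$ above which the ratios implied by $\sim$ lie between $1/2$ and $2$ and the $O$ bounds hold.

\smallskip\noindent
(B) {\it Small holes eventually cool.} The functions $T$ and $r$ are bounded, and
\be
h(t)\equiv\sup_{M(0)<M_*}\av{T^2+r^2}_t=o(t^{-2/3})\qquad(t\to\infty).
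\label{B}
\ee

\smallskip
Assumption (A) holds for the Hawking flux of a fixed set of massless fields \cite{page}. Assumption (B) allows both complete evaporation and remnants, and we verify it below for the mass loss law of \cite{hm}. Nothing else is assumed about masses below $M_*$.

As initial data we take any family of states, labelled by $M_0$, with mass supported in $[M_0/2,2M_0]$ and
\be
\av{e^{k(M-M_0)}}\to e^{k^2\sigma^2/2}\qquad(M_0\to\infty)
\label{init}
\ee
for all real $k$ and some $\sigma\ge0$. This includes mass eigenstates and, on a spectrum that becomes dense, truncated Gaussians of spread $\sigma$. Define
\be
\fl t_0=\int_{M_*}^{M_0}\frac{dM}{P},\qquad
\Delta=\frac{M_0^2}{a}\sqrt{\sigma^2+\frac{b}{4a}},\qquad
s=(3a\Delta)^{1/3},\qquad x=\frac{t_0-t}{\Delta}.
\label{scales}
\ee
Thus $t_0\sim M_0^3/3a$ is the mean field lifetime, $s$ is proportional to $M_0^{2/3}$, and $x$ decreases with time. For $\nu>-1$ let
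\be
F_\nu(x)=\frac{1}{\sqrt{2\pi}}\int_0^\infty z^\nu e^{-(z-x)^2/2}dz.
\ee
Integration by parts gives
\be
F_\nu''+xF_\nu'=\nu F_\nu,\qquad 3F_{1/3}'=F_{-2/3}.
\label{ode}
\ee
For $-1<\nu<0$ the function $F_\nu$ is positive and vanishes at $\pm\infty$, and by (\ref{ode}) it has $F_\nu''<0$ at every critical point. It therefore has exactly one critical point, which is positive because $F_\nu'(0)>0$. We call this point $x_c$ when $\nu=-1/3$.

Our main result is the following. {\it Under} (A), (B) {\it and} (\ref{init}){\it , as $M_0\to\infty$,}
\be
\fl \frac{\av{M}}{s}\to F_{1/3}(x),\qquad
8\pi s\av{T}\to F_{-1/3}(x),\qquad
\frac{s^2}{a}\av{P}\to F_{-2/3}(x).
\label{main}
\ee
{\it These limits hold with all $x$ derivatives, uniformly for bounded $x$. Without derivatives, the last two hold uniformly over all $t\ge0$. For each $x_1>0$ and all large enough $M_0$, the derivative $d\av{T}/dt$ has exactly one zero in the whole interval $0\le t\le t_0+x_1\Delta$. This zero is simple, the derivative is positive before it, and its position tends to $x=x_c$.}

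The proof has four steps. Throughout, $M_0$ is large, and $K$ denotes positive constants that are independent of $M_0$ and $t$. We write $z_+=\max(z,0)$, and $\chi_m$ for the projector onto $M<m$.

The first step is a central limit theorem for the remaining lifetime, and it uses only (A) and (\ref{init}). Let $U(M)=\int_{M_*}^MdM'/P$, continued linearly below $M_*$. Let $\tau$ be the first time at which $M<M_*$, put $\bar t=\min(t,\tau)$, and define
\be
Z_t=\frac{U(M(\bar t))+\bar t-t_0}{\Delta}.
\ee
If $t<\tau$ then $x+Z_t=U(M(t))/\Delta\ge0$. If $t\ge\tau$ then both $x+Z_t$ and $U(M(t))$ are negative. Hence we have the exact relation
\be
3a\,U(M(t))_+=s^3(x+Z_t)_+,
\label{cube}
\ee
in which $3aU(M)\sim M^3$ at large mass.

Fix real numbers $k$ and $\epsilon\ne0$, and set
\be
\fl \psi(M)=\frac{kU(M)}{\Delta}+\frac{k^2bM^4}{8a^3\Delta^2}+\frac{\epsilon M}{M_0},\qquad
\phi(M,t)=e^{\psi(M)+k(t-t_0)/\Delta}.
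\ee
Let $M_*\le M\le2M_0$. On $[0,M]$ we have $|\psi'|\le KM/M_0$, and $\psi'$ has Lipschitz constant at most $KM/M_0^2$. Taylor's formula gives
\be
\fl e^{\psi(M-\omega)-\psi(M)}-1=-\psi'\omega+\frac12\psi'^2\omega^2
+O\left(\frac{M\omega^2}{M_0^2}+\frac{M^3\omega^3}{M_0^3}e^{KM\omega/M_0}\right).
\ee
By (\ref{A}) the integral of the remainder against $q$ is $O(P/M_0^2)$. Therefore
\bea
\frac{(\p_t+L)\phi}{\phi}&=&\frac{k}{\Delta}-P\psi'+\frac12Q\psi'^2+O(P/M_0^2)\nn\\
&=&-\frac{\epsilon P}{M_0}+\frac{k^2P}{2\Delta^2}\left(\frac{Q}{P^3}-\frac{bM^3}{a^3}\right)+O(P/M_0^2).
\eea
The expression in parentheses is $o(M^3)$ at large $M$, so it is $o(M_0^3)$ uniformly on our range. The right hand side is thus $(-\epsilon+o(1))P/M_0$. It follows that $\EE\,\phi(M(\bar t),\bar t)$ decreases with $t$ if $\epsilon>0$ and increases if $\epsilon<0$.

To find its initial value, note that $|\psi'|\le K$, and that $\psi'\to k(\sigma^2+b/4a)^{-1/2}$ when $M-M_0$ is bounded. Condition (\ref{init}) then gives
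\be
\EE\,\phi(M(0),0)\to\exp\left[\frac{k^2}{2}\,\frac{b/4a}{\sigma^2+b/4a}+\epsilon+\frac{k^2}{2}\,\frac{\sigma^2}{\sigma^2+b/4a}\right]
=e^{k^2/2+\epsilon}.
\ee
Now $\phi(M(\bar t),\bar t)=e^{kZ_t+w}$, where $w$ is the sum of the last two terms of $\psi$. For $\epsilon>0$ we have $w\ge0$, and letting $\epsilon\to0$ gives
\be
\limsup_{M_0\to\infty}\ \sup_{t\ge0}\ \EE\,e^{kZ_t}\le e^{k^2/2},\qquad
\Pr(\pm Z_t\ge z)\le Ke^{-z}.
\label{tail}
\ee
At fixed $x$, equations (\ref{cube}) and (\ref{tail}) show that $M(\bar t)/M_0\to0$ in probability. So $w$, which is bounded, tends to zero in probability. The Cauchy--Schwarz inequality and (\ref{tail}) give $\EE\,e^{kZ_t}|e^w-1|\to0$. Taking $\epsilon<0$ now yields the matching lower bound, and $\EE\,e^{kZ_t}\to e^{k^2/2}$. Hence $Z_t$ converges in law to a standard normal variable $Z$, and
\be
M(t)/s\to(x+Z)_+^{1/3}
\label{law}
\ee
in law. Equations (\ref{cube}) and (\ref{tail}) also give $\av{M^2}\le Ks^2$ for bounded $x$. For each fixed $\delta>0$ and large $M_0$ they give, at all times,
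\be
\av{\chi_{\delta s}}\le Ke^{2\delta^3-x},\qquad 1-\av{\chi_{\delta s}}\le Ke^{x}.
\label{chi}
\ee

Convergence in law does not determine $C$. The specific heat involves time derivatives, and $sT$ is not uniformly bounded on the Planck regime, which carries finite probability. The second step deals with the derivatives. Let $N_t$ be the number of quanta emitted by time $t$, and let $\Lambda_t=\int_0^t r(M(u))\,du$. Suppose that $r$ is bounded, and that $\EE\,\Lambda_{3t}\le n$ from every accessible starting mass, with $n\ge1$. We claim that for every bounded $g$
\be
\left|\frac{d^j\av{g}}{dt^j}\right|\le\sqrt2\,j!\left(\frac{\sqrt{8n}}{t}\right)^j\av{g^2}^{1/2}.
\label{kur}
\ee
For $j=1$ this is a form of the kinetic uncertainty relation \cite{kur,ds}. We use the same device of rescaling the rates, and continue it to complex values.

By the Markov property, $\EE\,\Lambda_{3t}^j\le j!\,n^j$, so $\EE\exp(\Lambda_{3t}/2n)\le2$; this is Khas'minskii's lemma \cite{khas}. Multiplying all rates by $\theta>0$ is the same as rescaling time, and it multiplies the probability of a history by $W_\theta=\theta^{N_t}e^{(1-\theta)\Lambda_t}$. Thus
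\be
\av{g}_{\theta t}=\EE[g(M(t))\,W_\theta].
\label{tilt}
\ee
The right hand side is entire in $\theta$, since $r$ is bounded. With $\rho=|\theta|^2$ we have $|W_\theta|^2=W_\rho\exp(|\theta-1|^2\Lambda_t)$. On the disc $|\theta-1|\le(8n)^{-1/2}$ we have $1/4\le\rho\le3$, and so
\be
\EE|W_\theta|^2=\EE\exp\left(|\theta-1|^2\Lambda_{\rho t}/\rho\right)\le\EE\exp(\Lambda_{3t}/2n)\le2.
\ee
Hence (\ref{tilt}) is bounded on the disc by $\sqrt2\av{g^2}_t^{1/2}$, and Cauchy's estimate gives (\ref{kur}).

In our problem $r\le KM_0P$ above $M_*$, while energy conservation gives $\EE\int P\,dt\le2M_0$. These masses contribute at most $KM_0^2$ to $\EE\,\Lambda_{3t}$. By (B), the masses below $M_*$ contribute at most $\int_0^{3t}\sqrt h\,du\le Kt^{2/3}$. For $t\ge t_0/3$ we may therefore take $n=Kt^{2/3}$, and
\be
\left|\frac{d^j\av{g}}{dt^j}\right|\le\frac{K_j}{\Delta^j}\av{g^2}^{1/2}.
\label{smooth}
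\ee

The third step removes the Planck regime. Let $t\ge t_0/2$. Since $L(m-M)_+\ge P\chi_m$, equation (\ref{smooth}) gives
\be
\av{P\chi_m}\le\frac{d}{dt}\av{(m-M)_+}\le\frac{Km}{\Delta}\av{\chi_m}^{1/2}.
\label{power}
\ee
This also controls $T^2$ for $M_*\le M<m$, where $T^2\le KP$. For smaller masses we use the probability density of $\tau$, which is $d\av{\chi_{M_*}}/dt$. By (\ref{smooth}) and the monotonicity of $\av{\chi_{M_*}}$, this density is at most $K\Delta^{-1}\av{\chi_{M_*}}_t^{1/2}$ on $[t-\Delta,t]$. Conditioning on the history up to $\tau$, we obtain
\be
\fl \av{T^2\chi_{M_*}}\le\EE[h(t-\tau);\,\tau\le t]
\le\left[\frac{K}{\Delta}\int_0^\Delta h\,du+\sup_{u\ge\Delta}h(u)\right]\av{\chi_{M_*}}^{1/2}.
\ee
By (B) the last bracket is $o(\Delta^{-2/3})=o(s^{-2})$. Together with (\ref{power}), this gives
\be
s^2\av{(P+T^2)\chi_{\delta s}}\le K(\delta+o(1))\av{\chi_{\delta s}}^{1/2}
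\label{low}
\ee
uniformly for $t\ge t_0/2$. For the remaining masses (A) gives, at all times,
\be
s^2\av{(P+T^2)(1-\chi_{\delta s})}\le K\delta^{-2}(1-\av{\chi_{\delta s}}).
\label{high}
\ee
In both bounds $K$ is independent of $\delta$.

We can now prove (\ref{main}). Fix $x$. The first limit follows from (\ref{law}) and $\av{M^2}\le Ks^2$. By (A) and (\ref{law}),
\be
8\pi s\av{T(1-\chi_{\delta s})}\to\EE[(x+Z)^{-1/3};\,x+Z>\delta^3],
\ee
while $s\av{T\chi_{\delta s}}\le K(\delta+o(1))^{1/2}$ by (\ref{low}). Letting $\delta\to0$ gives the second limit. Taking $\delta=1$ in (\ref{low}) and (\ref{high}) gives $\av{T^2}\le K/s^2$. So by (\ref{smooth}) every $x$ derivative of $\av{M}/s$ and of $s\av{T}$ is bounded for bounded $x$, and by the Arzel\`a--Ascoli theorem all derivatives converge. The third limit follows from $\av{P}=-d\av{M}/dt$ and (\ref{ode}).

For uniformity in $t$ it suffices to show that $s^2\av{P+T^2}$ is small when $|x|$ and $M_0$ are large. For $t\ge t_0/2$ this follows from (\ref{chi}), (\ref{low}) and (\ref{high}), with $\delta$ chosen large for positive $x$ and small for negative $x$. For $t<t_0/2$ we have $x\ge M_0/K$. The left hand side of (\ref{low}) is then exponentially small by (\ref{chi}), because $P+T^2$ is bounded, and we use (\ref{high}) with $\delta$ large.

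The fourth step excludes an earlier transition. Write $T=T_1+T_2$ with $T_1(M)=T(\max(M,s))$. Since $T_1$ is nonincreasing, $LT_1\ge0$ everywhere. For $M\ge2s$ and $\omega\le M$, assumption (A) gives
\be
T_1(M-\omega)-T_1(M)\ge\frac{\min(\omega,M/2)}{KM^2}\ge\frac{\omega}{2KM^2},
\ee
and so $LT_1\ge1/(KM^4)$. If $x$ exceeds a large enough constant, then $|Z_t|\le x/2$ with probability at least $1/2$, and on this event $2s\le M\le2sx^{1/3}$. Hence
\be
\frac{d\av{T_1}}{dt}\ge\frac{1}{Ks^4x^{4/3}}.
\label{T1}
\ee
On the other hand $|T_2|\le(T+K/s)\chi_s$. For $t\ge t_0/2$, equations (\ref{chi}) and (\ref{low}) give $\av{T_2^2}\le Ks^{-2}e^{-x/2}$, and then (\ref{smooth}) gives
\be
\left|\frac{d\av{T_2}}{dt}\right|\le\frac{Ke^{-x/4}}{s^4}.
\label{T2}
\ee
For $t<t_0/2$ we use (\ref{master}) directly. The function $LT_2$ is bounded, and for $M\ge2s$ it is $O(e^{-\eta s^2})$ by (A), since only quanta with $\omega\ge s$ contribute. Thus $|\av{LT_2}|\le K(e^{-x}+e^{-\eta s^2})$. Here $x$ is of order $M_0$ and $s^2$ is of order $M_0^{4/3}$, so (\ref{T2}) holds again.

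Comparing (\ref{T1}) and (\ref{T2}), there is a constant $x_0>x_c$ such that $d\av{T}/dt>0$ from $t=0$ until $x=x_0$. On $[-x_1,x_0]$ the function $8\pi s\av{T}$ converges with two derivatives to $F_{-1/3}$, whose only critical point is a nondegenerate maximum. For large $M_0$ the same is therefore true of $\av{T}$. This completes the proof.

The thermodynamic consequences now follow from (\ref{def}). For bounded $x$ the entropy satisfies
\be
\fl \frac{d}{dx}\left(S-4\pi\av{M}^2\right)=\frac{8\pi s^2}{3}\left[F_{-2/3}\left(\frac{1}{F_{-1/3}}-F_{1/3}\right)+o(1)\right].
\ee
The expansion $F_\nu=x^\nu[1+\nu(\nu-1)/2x^2+O(x^{-4})]$ shows that the function in brackets behaves as $-x^{-7/3}/9$ at large $x$, so it does not vanish identically. The correction to the area law is thus of order $s^2\propto M_0^{4/3}$. This dominates the logarithm in (\ref{log}).

The derivative $d\av{M}/dt=-\av{P}$ is always negative, because there is a positive probability that nothing has yet been emitted. So the specific heat is negative from $t=0$ onwards, passes through one simple pole, and is positive from there to $t_0+x_1\Delta$. Away from the pole
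\be
\frac{C}{s^2}\to\frac{8\pi}{3}\,\frac{F_{-2/3}(x)}{F_{-1/3}'(x)}.
\ee
The constants at the pole can be evaluated from the convergent series
\be
F_\nu(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\sum_{j\ge0}2^{(\nu+j-1)/2}\,\Gamma\!\left(\frac{\nu+j+1}{2}\right)\frac{x^j}{j!}.
\ee
Its first dozen terms give $x_c\approx1.13$ and
\be
\fl \av{M}_{\rm crit}\approx0.92\,s,\qquad
\av{T}_{\rm crit}\approx\frac{0.91}{8\pi s},\qquad
s=\left(9\sigma^2+\frac{9b}{4a}\right)^{1/6}M_0^{2/3}.
\ee
Because (\ref{main}) is uniform in time, $\av{T}_{\rm crit}$ is the highest mean temperature ever reached. It tends to zero as the initial mass grows.

The same uniformity gives the largest mean mass loss rate over the entire evolution,
\be
\sup_{t\ge0}\left|\frac{d\av{M}}{dt}\right|\sim\frac{a}{s^2}\max_xF_{-2/3}(x)\approx\frac{1.35\,a}{s^2}.
\ee
This is of order $M_0^{-4/3}$, even if individual histories end in a burst of Planck luminosity.

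It remains to show that the assumptions cover the models of interest. Take the operator (\ref{poly}) and a thermal spectrum $q=\gamma(\omega/T)\,d\omega$ for $\omega\le M$, where $\gamma$ is positive, continuous, bounded and exponentially decaying. Then (A) holds, and
\be
r\le KT,\qquad P=T^2\int_0^{M/T}z\gamma(z)\,dz\ge T^2/K,
\ee
because $T\le KM$. This realizes, up to a bounded factor, the law $P\propto T^2$ of \cite{hm}. In particular $T^2+r^2\le KP$. Starting below $M_*$, energy conservation and the Cauchy--Schwarz inequality then allow $n=K\sqrt t$ in (\ref{kur}) for $t\ge1$. Taking $g=M$ gives $\av{P}\le Kt^{-3/4}$. Hence $h=O(t^{-3/4})$, and (B) holds.

A second case is an extremal remnant of mass $M_r$, with $T^2+r^2\le K(M-M_r)$ and $P\ge(M-M_r)^2/K$ below $M_*$. These are the scalings of a hole of finite area that obeys the Stefan--Boltzmann law. Jensen's inequality gives $d\av{M-M_r}/dt\le-\av{M-M_r}^2/K$, so $h=O(1/t)$ and (B) holds again.

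The cooling exponent in (B) cannot be relaxed. Suppose that, from every state at which it can enter the range $M<M_*$, a hole has mean temperature at least $u^{-1/3}/K$ at all times $u\ge K$ afterwards. By the first step, $t-2\Delta<\tau\le t-\Delta$ has positive limiting probability at fixed $x$. These histories add a term of order $1/s$ to $\av{T}$, and the second limit in (\ref{main}) fails.

For discrete spectra there is an exact criterion. {\it Suppose that} (A) {\it and} (\ref{init}) {\it hold, that there are finitely many levels below any mass, and that every level except the lowest decays at a finite nonzero rate. If $T$ vanishes on the lowest level, all the conclusions above hold. If it does not, then for each $x_1>0$ and large $M_0$ the specific heat is negative throughout $0\le t\le t_0+x_1\Delta$.}

In the first case $h$ decays exponentially, so (B) holds. In the second case write $T=\tilde T+T_g\Pi$, where $\Pi$ projects onto the lowest level and $T_g>0$ is its temperature. The first case applies to $\tilde T$. Since $\av{\Pi}$ is nondecreasing, $d\av{T}/dt>0$ for $x\ge x_0$. By (\ref{power}) the excited levels below $M_*$ have total probability $O(1/\Delta)$. Hence $\av{\Pi}\to\Pr(x+Z<0)$, and by (\ref{smooth}) the derivatives converge too. On $[-x_1,x_0]$ we therefore have $d\av{\Pi}/dt\ge1/(K\Delta)$, which dominates $d\av{\tilde T}/dt=O(1/s\Delta)$.

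This gives a precise form to the suggestion in \cite{hm} that only discreteness and the realization of $1/R$ should matter. The one property of $1/R$ needed at the Planck scale is that it vanish on the ground state. An example is the spectrum $\mu_n=\mu\sqrt n$ of \cite{bm}, with the operator (\ref{poly}) and transitions $n\to n-1$ at rates chosen so that $P\propto T^2$. In that case $b=a\mu^2/2$, and $\lambda$ and $p$ drop out of the limits (\ref{main}).

The mechanism, however, differs from the one proposed in \cite{hm}. At the transition the state is a mixture of large holes that are still heating up and a cold end state, whose weight is $\Pr(Z<-x_c)\approx0.13$. The mean temperature falls when transfer to the end state overtakes the heating. Positive $C$ in the sense of (\ref{def}) therefore does not imply that an individual hole is stable, and $S$ is a Clausius integral rather than a count of states. We make no claim about the sign of $C$ when $t-t_0\gg\Delta$. We have also assumed the master equation (\ref{master}) rather than derived it from a theory of quantum gravity. It neglects spin and charge, and it identifies the horizon energy with the mass seen from infinity, which may fail for fluctuations \cite{hr}.

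We finish by comparing these results with other work. A temperature maximum or a cold remnant has been found from back reaction \cite{bb,ss}, from noncommutative geometry \cite{nicolini}, and from effective quantum metrics \cite{modesto,bf}. Each of these studies assigns a sharp mass to the hole, and the outcome depends on the parameters of the model. Brizuela, Chataignier and L\'opez-Escondrillas \cite{bcl} work with expectation values and obtain a logarithmically corrected entropy, of the same kind as (\ref{log}). Their description is intended for states with small relative fluctuations.

The closest work concerns mass fluctuations. The scale $M_0^{2/3}$ is due to Bekenstein \cite{bek} and to Hu and Roura \cite{hr}, whose linearized variance already contains the combination $\sigma^2+b/4a$. Flanagan \cite{flan} found the spread $M_0^2$ of the lifetime, and noted that evaporated and macroscopic branches coexist. The analytic treatments in \cite{hr,flan} break down once the fluctuations are comparable to the mean, which is where the transition takes place. The low mass tail implied by (\ref{law}) is the one known for classical populations of primordial black holes \cite{hmst}. Biggs \cite{biggs} solved a master equation for near extremal charged holes with specific emission rates, and found a late time distribution that is independent of the initial state.

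To our knowledge, the limits (\ref{main}), the existence and uniqueness of the pole, and the criterion for discrete spectra are new. They show that, for a large evaporating hole that satisfies (A) and (B), the transition in the sense of (\ref{def}) is fixed by the initial state and by the first two moments of the Hawking flux.

\end{document}
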